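# Gambling for Rank: Exact Equilibria with Three or More Players

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a contest in which $n$ players observe each other's scores, each controls the volatility of her own score, and the $k$ highest scores at a deadline win a prize. An exact equilibrium is known for two players, and approximate equilibria are known for many players. We prove that an exact subgame-perfect equilibrium in pure strategies exists for every $n\ge3$, every $1\le k<n$, and every pair of distinct positive volatility bounds. From every initial position, each player has a continuum of equilibrium payoffs. The strategies depend on the history of scores and use no correlation device. The proof exploits the fact that two close rivals take opposite attitudes to risk, and therefore fail to hold an outsider to her security level.

---

When rewards depend on rank, risk becomes a strategic choice. A fund manager who is paid for finishing among the best of the year can hardly change her expected return, but she can change its variance. A research team can pursue a safe or a speculative design. In both cases, the right amount of risk depends on where the rivals stand and on how they will react.

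The ranking game of Ankirchner, Kazi-Tani, Wendt, and Zhou (2024) isolates this choice. Each of $n$ players steers a driftless diffusion by choosing its volatility in an interval $[\sigma_1,\sigma_2]$, with $\sigma_1>0$, and the players with the highest final scores receive equal prizes. These authors solve the two-player game and the mean field game, and show that the mean field strategy gives an approximate equilibrium when $n$ is large. To our knowledge, existence of an exact equilibrium has remained open for every $n\ge3$. Gallistl (2025) notes how little is known about this case and points to open existence problems for the associated system of partial differential equations.

We show that exact equilibria exist for all parameters. They are in pure strategies and are optimal after every history. They are not Markov, and we do not solve the system of differential equations.

The argument has three steps. First, we obtain candidate continuation values as limits of discrete-time games. These values can be delivered and enforced up to an arbitrarily small error. We know little about their smoothness, so the error cannot be removed by a verification argument.

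Second, we show that the candidates are not unique. Suppose that two players are fighting for the last prize and a third is far behind. The outsider would be hurt most if both rivals played safe. Because their interests are opposed, however, one of them gambles. The outsider's chance of winning is then exponentially larger than what she can guarantee, and there is a second candidate in which she gives up this surplus. Lotteries over candidates act as transfers between players, although the game has no money.

Third, we use these transfers as fines that absorb all approximation errors. The player who deviated last is promised an exact payoff, and every other player strictly prefers not to take her place.

Our paper belongs to the literature on risk-taking in dynamic contests. McNamara (1983) solves the single-agent problem, and Anderson and Cabral (2007) study a two-player race in variance. Seel and Strack (2013) and Nutz and Zhang (2021) allow any number of players, but scores are private, so the game reduces to a static choice of distributions. That two opposed players do not both choose high volatility is a feature of the two-player ranking game, and is the decoupling property of Barilla and Gonçalves (2023) in a model with a common state. Lemma 5 is a quantitative version that survives the presence of other players.

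We also draw on the theory of repeated games. Benoit and Krishna (1985) use multiplicity late in a game to enforce earlier play. Self-inflicted punishments and the punishment of the last deviator go back to Abreu (1986, 1988), and player-specific punishments to Fudenberg and Maskin (1986). Promised payoffs serve as state variables in Abreu, Pearce, and Stacchetti (1990) and Sannikov (2007). In stochastic differential games, threats have been used to characterize limits of $\varepsilon$-equilibrium payoffs (Buckdahn, Cardaliaguet, and Rainer, 2004). Here the threats must be credible and $\varepsilon$ must be zero.

Section 1 presents the model. Section 2 constructs continuation values and transfers. Section 3 states the existence theorem and defines the strategies, and Section 4 verifies them. Section 5 discusses the scope of the result. Proofs are collected in the appendices.

## 1. The Model

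There are $n\ge3$ players and $k\in\{1,\dots,n-1\}$ unit prizes. The deadline is normalized to $1$. Write $a=\sigma_1^2$ and $b=\sigma_2^2$, where $0<a<b$. Scores evolve according to
$$dX^j_t=\sqrt{\alpha^j_t}\,dW^j_t,\qquad \alpha^j_t\in[a,b],\qquad j=1,\dots,n,$$
and player $j$ chooses the *rate* $\alpha^j$. We call such a process *admissible* if $W$ is an $n$-dimensional Brownian motion in some filtration satisfying the usual conditions and $\alpha$ is progressively measurable.

Player $j$ receives $g_j(X_1)$, which is one if her score is among the $k$ highest and zero otherwise. Tied players share prizes equally, so that $\sum_jg_j=k$.

A *history* is a time $t<1$ together with any continuous path of scores on $[0,t]$. A *strategy* is a Borel, nonanticipative map from histories to $[a,b]$. Fix a strategy profile and a history. A *play* is an admissible continuation of the history in which all rates agree with the strategies at almost all times. A *$j$-deviation* is an admissible continuation in which this is required only of the players other than $j$.

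**Definition 1.** A strategy profile is an *equilibrium* if, after every history:

(i) a play exists and is unique in law; and

(ii) for each $j$, no $j$-deviation gives player $j$ a higher expected payoff than the play.

Condition (i) rules out the indeterminacy of outcomes that can arise in continuous time (Simon and Stinchcombe, 1989). Condition (ii) allows the deviator any adapted control, including randomized ones. Both are imposed after all histories, including those in which several players have deviated.

## 2. Characterizing Continuation Values

This section constructs a finite family of candidate continuation values on each of a sequence of time intervals. We then show that the candidates differ enough to support transfers.

### 2.1. Regimes and Their Differential Characterization

Fix $\rho\in(0,1/2]$ and let $t_m=1-\rho^m$ for $m\ge0$. We call $[t_m,t_{m+1}]$ *block $m$*.

For each $N$ we define a discrete-time game by backward induction, starting from $\bar V^N_N=g$. Suppose that $m<N$ and that $\bar V^N_{m+1}:\mathbb R^n\to[0,1]^n$ is Borel and symmetric, meaning that permuting the scores permutes its components. Let $h=(t_{m+1}-t_m)/N$, and use the grid $t_{m+1},t_{m+1}-h,\dots$, continued to $-\infty$.

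For a set $S$ of players, put $V^{m,S,N}(t_{m+1},\cdot)=\bar V^N_{m+1}$. At an earlier grid time $t$ and position $x$, consider the one-shot game with actions $\{a,b\}$ and payoff vector
$$u(\alpha)=\mathbb E\,V^{m,S,N}\bigl(t+h,\ x+(\sqrt{h\alpha^j}\,G_j)_{j}\bigr),$$
where the $G_j$ are independent standard normal variables. Let $\underline u_i=\max_{\alpha^i}\min_{\alpha^{-i}}u_i(\alpha)$.

Choose a mixed profile $p$ in which each $i\notin S$ maximizes $u_i(p)$ and each $i\in S$ minimizes $|u_i(p)-\underline u_i|$, given $p_{-i}$. Such profiles exist by Kakutani's theorem. They form a closed correspondence in the payoffs, so the choice can be made Borel. We call it the *selection* and set $V^{m,S,N}(t,x)=u(p)$. Then
$$u_i(p)=\begin{cases}\max_{\alpha^i}u_i(\alpha^i,p_{-i}),& i\notin S,\\[2pt] \max\{\underline u_i,\ \min_{\alpha^i}u_i(\alpha^i,p_{-i})\},& i\in S.\end{cases}\tag{1}$$
Players outside $S$ best respond. Players in $S$ give up as much as they can without falling below their security level. In both cases $u_i(p)\ge\underline u_i$.

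A *regime* is a pair $r=(S,\pi)$, where $\pi$ is a permutation of the players. Its selection and its value $V^{m,r,N}$ are those of $S$, with players and coordinates relabeled by $\pi$. Let $\mathcal R$ be the finite set of regimes. We complete the induction by letting $\bar V^N_m$ be the average of $V^{m,r,N}(t_m,\cdot)$ over $\mathcal R$, which is symmetric.

Let $\gamma(x)=\min_{i\ne j}|x_i-x_j|$. For a symmetric matrix $M$, define
$$I_i(M)=\tfrac12\max_{\alpha\in[a,b]}\alpha M_{ii}+\tfrac12\sum_{j\ne i}\min_{\alpha\in[a,b]}\alpha M_{jj}.$$

**Proposition 1 (Limit Values).** Along a subsequence of $N$, every $V^{m,r,N}$ converges locally uniformly on grid points to a continuous function $V^{m,r}:(-\infty,t_{m+1}]\times\mathbb R^n\to[0,1]^n$ whose components sum to $k$. Moreover:

(i) $V^{m,r}(t_{m+1},\cdot)=\bar V_{m+1}$, where $\bar V_{m+1}$ is the average of $V^{m+1,r'}(t_{m+1},\cdot)$ over $r'\in\mathcal R$;

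(ii) $|V^{m,r}_i(t,x)-g_i(x)|\le2n\exp\bigl(-\gamma(x)^2/(8b(1-t))\bigr)$; and

(iii) $\partial_tV_i^{m,r}+I_i(D^2V_i^{m,r})\le0$ in the viscosity sense for $t<t_{m+1}$.

Property (iii) expresses that the other players, acting together, can prevent $i$ from improving on $V_i^{m,r}$. It does not say that they would want to.

### 2.2. Transfers Between Players

For $\mu\in\mathbb R^{\mathcal R}$, write $V^{m,\mu}=\sum_r\mu_rV^{m,r}$. The next result shows that a tilt of the uniform lottery over regimes can hurt any one player and benefit all the others.

**Theorem 1 (Transfers).** If $\rho$ is small enough, depending only on $n,a,b$, then the following holds. For every $m$ and $i$, there are weights $\mu$ with $\sum_r\mu_r=0$ and an open ball in $\mathbb R^n$ on which
$$V_i^{m,\mu}(t_m,\cdot)<-\tfrac12\qquad\text{and}\qquad V_j^{m,\mu}(t_m,\cdot)>0\quad\text{for all }j\ne i.$$

For intuition, take three players and one prize, with players 1 and 2 tied and player 3 at a large distance $d$ behind. If player 3 gambles while both rivals play safe, she wins with probability roughly $\exp(-d^2/2\beta)$, where $\beta=b+a/2$. This is the order of her security level. If one rival gambles and the other plays safe, $\beta$ rises to $b+ab/(a+b)$. The regimes with $3\in S$ and with $3\notin S$ therefore give her payoffs of different exponential orders.

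From now on we fix $\rho$ as in Theorem 1. Transfers are available only at certain dates and positions. Since $a>0$, no player can be sure to avoid those positions, and so a small expected fine can be imposed from anywhere.

**Lemma 1 (Capacity for Fines).** There are strictly positive functions $Z_i^m\in C^{1,2}([t_m,t_{m+1}]\times\mathbb R^n)$, with bounded derivatives and $Z_i^m\le2^{-m}$, such that:

(i) $\partial_tZ_i^m+\frac12\sum_j\alpha^j\partial_{jj}Z_i^m\ge0$ for every $\alpha\in[a,b]^n$; and

(ii) for every $z=(t_{m+1},x)$, every $i$, and every $\theta\in[0,1]$, there is a probability vector $\lambda$ on $\mathcal R$, Borel in $(x,\theta)$, with
$$V_i^{m+1,\lambda}(z)-\theta Z_i^{m+1}(z)=\bar V_{m+1,i}(x)-\theta Z_i^m(z)$$
and $V_j^{m+1,\lambda}(z)\ge\bar V_{m+1,j}(x)$ for all $j\ne i$.

### 2.3. Following and Enforcing a Regime

Let $z=(t,x)$ with $t\in[t_m,t_{m+1})$. A *cylinder at $z$* is a set $[t,(t+\delta^2)\wedge t_{m+1}]\times\bar B_\delta(x)$ of *size* $\delta\le1$. The process *exits* it on reaching its lateral boundary or its final time. A *step* strategy or integrand changes value only at finitely many fixed times, as a Borel function of the path since $t$. Step strategies take values in $\{a,b\}$.

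**Lemma 2 (Following).** For every regime $r$ and every $\varepsilon>0$, there is a profile of step strategies from $z$ under which the exit point $z'$ of any cylinder at $z$ satisfies
$$|\mathbb E\,V_j^{m,r}(z')-V_j^{m,r}(z)|\le\varepsilon\qquad\text{for all }j.$$

**Lemma 3 (Enforcing).** Fix $r$, $i$, $\theta\in[0,1]$, and $\varepsilon>0$, and let $G=V_i^{m,r}-\theta Z_i^m$. There are step strategies for the players other than $i$, and a bounded step integrand $\Delta$, such that the process
$$Y_u=G(z)+\int_t^u\Delta\cdot dX$$
satisfies $\mathbb E\sup_{t\le u\le\tau}(G(u,X_u)-Y_u)_+\le\varepsilon$, whatever $i$ does. Here $\tau$ is the exit time of any cylinder at $z$.

Both constructions are Borel in $(z,\theta,\varepsilon)$. The integral defining $Y$ is a finite sum. It is therefore defined on every path, and it is a martingale under every admissible process.

## 3. Constructing Equilibria

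We can now state the main result.

**Theorem 2 (Existence and Multiplicity).** For every $n\ge3$, $1\le k<n$, and $0<\sigma_1<\sigma_2$, the ranking game has an equilibrium. It can be chosen so that players use only the volatilities $\sigma_1$ and $\sigma_2$ and, almost surely, switch finitely often before any time $t<1$. For every initial position, the set of equilibrium payoffs of each player contains a nonempty open interval.

The rest of this section defines the strategies. Within block $m$ we drop the superscript $m$ and put $\zeta=\min_jZ_j$. For $\kappa>0$, let $Q(z,\kappa)$ be the largest cylinder at $z$, of size in $\{1,\frac12,\frac14,\dots\}$, on which every $V_j^r$ and every $Z_j$ stays within $\kappa$ of its value at $z$.

### 3.1. Rounds and Promises

Play is divided into rounds. Each round starts in a *state* $\xi$, which consists of:

- the current point $z=(t,x)$;
- a probability vector $\lambda$ on $\mathcal R$;
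- a player $i$, the *debtor*, and a number $\theta\in(0,1)$;
- a tolerance $\varepsilon$ with $0<\varepsilon\le\theta(1-\theta)\zeta(z)/100$; and
- an alarm, which is on or off.

The debtor's *promise* is
$$y(\xi)=V_i^\lambda(z)-\theta Z_i(z).$$

There are three kinds of round. Each ends at a point $z'$, with weights $\lambda'$ and a provisional new promise $y'$. Except in lottery rounds, $\lambda'=\lambda$.

**Normal rounds.** Here $\lambda$ is concentrated on one regime $r$ and the alarm is off. Players use the profile of Lemma 2 until the exit from $Q(z,(1-\theta)\zeta(z)/100)$. Set
$$y'=V_i^r(z')-\hat\theta Z_i(z'),\qquad \hat\theta=\frac{\mathbb E\,V_i^r(z')-y(\xi)}{\mathbb E\,Z_i(z')},$$
where the expectations are computed at the start of the round under the prescribed profile.

**Punishment rounds.** Here $\lambda$ is concentrated on $r$ and the alarm is on. The debtor is prescribed the rate $b$, and the others use the strategies of Lemma 3. Define $\theta_u$ by $Y_u=(V_i^r-\theta_uZ_i)(u,X_u)$. The round ends at the exit from $Q(z,\zeta(z)/100)$, or earlier if $\theta_u$ reaches $1/4$ or $(1+\theta)/2$. The promise $y'$ is the final value of $Y$.

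**Lottery rounds.** Here $\lambda$ charges at least two regimes. Let $r,r'$ be the first two in a fixed ordering, and let $\delta$ be the size of $Q(z,\varepsilon)$. All players are prescribed the rate $b$, and the weights move with player 1's score:
$$\lambda_u=\lambda+K(X_u^1-x_1)(e_r-e_{r'}),\qquad K=\delta^{-1}\sqrt{2(1+nb)/a},$$
where $e_r$ is a unit vector. The round ends at the exit from $Q(z,\varepsilon)$, or earlier if one of the two weights reaches zero. Let $\lambda'$ be the final weights, and set $y'=V_i^{\lambda'}(z)-\theta Z_i(z)$. Since scores are martingales, no choice of volatility can bias this lottery.

### 3.2. Deviations and Transitions

Rates can be read from the scores. Say that player $j$ *conforms* on an interval if the following holds on each closed subinterval: the sum of her squared score increments over the dyadic intervals of length $2^{-\nu}$ contained in it converges, as $\nu\to\infty$, to the integral of her prescribed rate.

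Suppose a round ends at time $\tau$. Player $j$ has *deviated* if she does not conform on the whole round. Her *last deviation time* is then the infimum of the times $u$ in the round such that she conforms on $[u,\tau]$.

The round has no offender if nobody deviated. It also has none if it is a punishment or lottery round and only the debtor deviated. Otherwise the *offender* is the deviator with the latest last deviation time, with ties broken by index.

The next state $\xi'$ is determined in four steps.

1. If there is no offender, the debtor is unchanged and her promise is $y'$. If $j$ is the offender, she becomes the debtor and $y'$ is replaced by
$$O_j=V_j^{\lambda'}(z)-\theta^*Z_j(z).\tag{2}$$
Here $\theta^*=(1+\theta)/2$ after a normal round, and $\theta^*=1/2$ otherwise.
2. With $i'$ the new debtor, define $\theta'$ by $y'=V_{i'}^{\lambda'}(z')-\theta'Z_{i'}(z')$.
3. If the round ended at $t_{m+1}$, pass to block $m+1$, with the weights that Lemma 1(ii) assigns to $(z',i',\theta')$. This leaves the promise unchanged. Otherwise the new weights are $\lambda'$.
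4. The new tolerance is $\min\{\varepsilon/2,\ \theta'(1-\theta')\zeta(z')/100\}$, with $\zeta$ taken in the block of the new round. The alarm is on exactly when the round was normal, had an offender, and ended before $t_{m+1}$.

Note that (2) is evaluated at the starting point of the round. Once a player has become the offender, she is indifferent about her behavior for the rest of it.

At time $0$ we start with any single regime, any debtor, any $\theta\in(0,1)$, the largest permitted tolerance, and the alarm off. On some paths, infinitely many rounds accumulate at a time before $1$. We then restart at that time in the same way, with a fixed regime, debtor $1$, and $\theta=1/2$.

## 4. Equilibrium Dynamics and Incentives

Theorem 2 follows from three propositions. The first shows that a single player cannot make the rounds accumulate.

**Proposition 2 (Well-Defined Play).** The construction defines a strategy profile on all histories. After every history, the play exists and is unique in law. Under any $j$-deviation from that history, almost surely only finitely many further rounds start before any time $t<1$.

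Let $J(\xi)$ be the vector of expected payoffs when all players conform from state $\xi$. The debtor receives exactly what she is promised, and the others receive almost their candidate values or more.

**Proposition 3 (Promise Keeping).** In a state $\xi$ with debtor $i$,
$$J_i(\xi)=y(\xi)\qquad\text{and}\qquad J_j(\xi)\ge V_j^\lambda(z)-\zeta(z)/50\quad\text{for }j\ne i.$$

Values move little within a round. Becoming the offender therefore costs more than a deviation can gain.

**Proposition 4 (Incentives).** Fix any history, and let $\xi'$ be the state that follows the round in progress. No $j$-deviation gives a higher value of $\mathbb E\,J_j(\xi')$ than the play.

*Proof of Theorem 2.* Fix a history and a $j$-deviation $X$, and let $\xi_1,\xi_2,\dots$ be the subsequent states. Applying Proposition 4 conditionally at the start of each round shows that $J_j(\xi_\nu)$ is a bounded supermartingale.

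By Proposition 2, the starting times of the rounds tend to $1$. By (5) in Appendix A, $J_j(\xi_\nu)\to g_j(X_1)$ almost surely. Hence $\mathbb E\,g_j(X_1)\le\mathbb E\,J_j(\xi_1)$, which by Proposition 4 is at most $j$'s payoff from the play. The profile is thus an equilibrium.

Each round contains finitely many switches between $a$ and $b$, which gives the second claim. Finally, if we start at $(0,x)$ with regime $r$ and debtor $i$, she receives $V_i^{0,r}(0,x)-\theta Z_i^0(0,x)$ by Proposition 3. Here $Z_i^0(0,x)>0$, and $\theta\in(0,1)$ is arbitrary. ∎

## 5. Discussion

**Markov equilibria.** Our strategies remember the regime, the last offender, and her fine. Whether an exact equilibrium exists in strategies that depend only on time and current scores remains open. Proposition 1 provides inequalities for the limit values, and we do not claim that they solve the coupled Hamilton–Jacobi–Bellman system.

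**Two players.** With two players the game is constant-sum and has a value. The proof of Theorem 1 needs a player outside the pair that contests the last prize. One such player is enough to produce a continuum of equilibrium payoffs.

**Size of the fines.** The transfers of Theorem 1 come from rare events, and the intervals of payoffs that we obtain may be very short. Their size does not matter for existence, because the rounds can be made correspondingly short. We do not characterize the full set of equilibrium payoffs.

**Other prize schedules.** Equal prizes ensure that all but two players can be placed far from any change in their reward. Our proof of Theorem 1 uses this fact, and it does not cover schedules that pay a different amount at every rank.

## Appendix A. Preliminaries

Unless stated otherwise, $c$, $C$, and $p$ denote positive constants that depend only on $n,a,b$ and may change from line to line.

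### A.1. Tails, Ties, and Quadratic Variation

A continuous martingale $M$ that starts at zero and satisfies $\langle M\rangle_T\le v$ obeys
$$\mathbb P\Bigl(\sup_{u\le T}M_u\ge R\Bigr)\le e^{-R^2/2v}.\tag{3}$$
Ranks do not change unless some score moves by $\gamma(x)/2$. Hence, for an admissible process from $(t,x)$ and $t\le T\le1$,
$$|\mathbb E\,g_j(X_T)-g_j(x)|\le2n\exp\bigl(-\gamma(x)^2/(8b(1-t))\bigr).\tag{4}$$

Ties at the deadline have probability zero. To see this, let $D=X^i-X^j$. Then
$$\mathbb E[D_1^2\mid\mathcal F_t]\ge D_t^2+2a(1-t),\qquad\mathbb E[D_1^4\mid\mathcal F_t]\le C\bigl(D_t^4+(1-t)^2\bigr).$$
By Cauchy–Schwarz, $\mathbb P(D_1\ne0\mid\mathcal F_t)\ge c$. Lévy's zero–one law, as $t\uparrow1$, gives $D_1\ne0$ almost surely. Consequently, for any admissible $X$ and any random times $\tau_\nu\uparrow1$,
$$\text{the bound in (4), evaluated at }(\tau_\nu,X_{\tau_\nu}),\text{ tends to }0\text{ almost surely.}\tag{5}$$

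Along an admissible process, the dyadic sums of Section 3.2 differ from the integral of the actual rate by $O(2^{-\nu/2})$ in $L^2$. By Borel–Cantelli and monotonicity, they converge almost surely on all subintervals at once. Thus, almost surely, a player conforms on an interval exactly when she uses her prescribed rate almost everywhere on it.

On any continuous path, conformity on two adjacent intervals is equivalent to conformity on their union. By monotonicity it can be tested on countably many subintervals, so it is a Borel property.

### A.2. Occupation Estimates

We use two estimates of Krylov for nondegenerate Itô processes. Let $X$ be admissible, and let $\tau_R$ be its exit time from $B_R=B_R(0)$.

**(K1)** If $X$ starts at time $t$ and $f\ge0$ is Borel, then
$$\mathbb E\int_t^{t+1}f(u,X_u)\,du\le C\|f\|_{L^{n+1}(\mathbb R^{n+1})}.$$

**(K2)** If $X$ starts at time $0$ in $B_{R/2}$ and $\Gamma\subset[R^2,2R^2)\times B_R$ is Borel, then
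$$\mathbb E\int_0^{\tau_R}\mathbf 1_\Gamma(u,X_u)\,du\ge cR^2\bigl(|\Gamma|/R^{n+2}\bigr)^p.$$

For (K1), see Krylov (2021a, Theorem 2.1). For (K2), see Krylov (2021b, Section 3) and Krylov (2026). We need only the case of zero drift.

We next transfer these estimates to a grid $(s_\nu)$ of mesh $h$. A *grid process* is an admissible process that starts at a grid time and whose rates on each step are fixed at the start of that step. For a Borel function $w$ on grid points with values in $[0,1]$, let $\|w\|=\sum_\nu h\int w(s_\nu,x)\,dx$.

**Lemma 4.** Let $X$ be a grid process.

(i) If $X$ starts at time $t$, then $\mathbb E\sum_{t<s_\nu\le t+1}h\,w(s_\nu,X_{s_\nu})\le C\|w\|^{1/(n+1)}$.

(ii) If $X$ starts in $[0,R^2/4]\times B_{R/2}$, $w$ vanishes outside $[3R^2/2,2R^2]\times B_{R/2}$, and $h\le cR^2$, then
$$\mathbb E\sum_\nu h\,w(s_\nu,X_{s_\nu})\mathbf 1_{\{s_{\nu-1}<\tau_R\}}\ge cR^2\bigl(\|w\|/R^{n+2}\bigr)^p.$$

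*Proof.* Let $\phi_v$ be the centered Gaussian density on $\mathbb R^n$ with covariance $v$ times the identity. For $u\in[s_{\nu-1},s_{\nu-1}+h/2]$, put
$$f^-(u,\cdot)=w(s_\nu,\cdot)*\phi_{ah/2},\qquad f^+(u,\cdot)=w(s_\nu,\cdot)*\phi_{bh},$$
and put $f^\pm=0$ at other times. Both functions take values in $[0,1]$ and have integral $\|w\|/2$.

For such $u$, and given $\mathcal F_u$, the increment $X_{s_\nu}-X_u$ has independent Gaussian coordinates with variances in $[ah/2,bh]$. Comparing densities gives
$$cf^-(u,X_u)\le\mathbb E[w(s_\nu,X_{s_\nu})\mid\mathcal F_u]\le Cf^+(u,X_u).$$
Part (i) follows by integrating in $u$ and applying (K1).

For (ii), let $q=\|w\|/R^{n+2}$. If $h/R^2$ is small, at least half of the integral of $f^-$ comes from $[5R^2/4,2R^2)\times B_R$. Since $f^-\le1$, the subset $\Gamma$ of this cylinder on which $f^-\ge cq$ has measure at least $cqR^{n+2}$. Apply (K2) to $\Gamma$, measuring time from the start of $X$. The sum in (ii) has expectation at least $c\,\mathbb E\int^{\tau_R}f^-(u,X_u)\,du\ge cR^2q^{p+1}$. ∎

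## Appendix B. Omitted Proofs

### B.1. Proof of Proposition 1 (Limit Values)

Write $V^N$ for one component of $V^{m,r,N}$. It is a martingale at grid times when rates are drawn from the selection. If we continue after each block with a uniformly drawn regime, we see that $V^N(t,x)$ is the expectation of the corresponding component of $g(X_{t_N})$, for an admissible $X$.

**Equicontinuity.** We use the oscillation argument of Krylov and Safonov (1981). Let $o(z)$ be the infimum, over neighborhoods of $z$, of the upper limit in $N$ of the oscillation of $V^N$ on the grid points of the neighborhood.

Suppose first that $z$ has time coordinate less than $t_{m+1}$. For small $R$, translate coordinates so that $z=(R^2/8,0)$. Let $L_N$ and $U_N$ be the infimum and supremum of $V^N$ on $[0,3R^2]\times B_{2R}$. Within $[3R^2/2,2R^2]\times B_{R/2}$, one of the sets
$$\{V^N\ge(L_N+U_N)/2\},\qquad\{V^N\le(L_N+U_N)/2\}$$
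has an indicator $w$ with $\|w\|\ge cR^{n+2}$. Suppose it is the first; the other case is symmetric.

Start from any grid point of $[0,R^2/4]\times B_{R/2}$. Stop at the first grid time at which the process is in that set, or has already left $B_R$, or has reached time $2R^2$. By Lemma 4(ii), it stops in the set with probability at least $c$. By (3), it stops outside $B_{2R}$ with a probability that vanishes as $N\to\infty$. Optional stopping shows that $V^N$ at the starting point is at least $L_N+c(U_N-L_N)$, up to a vanishing error. Letting $N\to\infty$ and then $R\to0$ gives $o(z)\le(1-c)o(z)$, so $o(z)=0$.

Applied to block $m+1$, this shows that $\bar V^N_{m+1}$ also has vanishing oscillation at every point. Since $V^N$ is an expectation of a component of $\bar V^N_{m+1}(X_{t_{m+1}})$, (3) gives $o(z)=0$ at time $t_{m+1}$ as well.

The Arzelà–Ascoli argument and a diagonal extraction now give continuous limits. Property (i) passes to the limit, and (ii) follows from (4).

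**Supersolution property.** We follow Barles and Souganidis (1991). Let $\varphi$ be smooth, and let $V_i^{m,r}-\varphi$ have a strict local minimum at $z$. Choose grid points $z_N\to z$ that minimize $V_i^{m,r,N}-\varphi$ over a fixed small neighborhood, up to an error $h^2$. The inequality $u_i(p)\ge\underline u_i$, Taylor's formula, and (3) yield
$$0\ge h\bigl(\partial_t\varphi+I_i(D^2\varphi)\bigr)(z_N)+o(h).$$
Divide by $h$ and let $N\to\infty$. ∎

### B.2. Proof of Theorem 1 (Transfers)

By Brownian scaling we may assume that the block is $[0,1-\rho]$ and the deadline is $1$. The $N$-th game then ends at $T_N=1-\rho^{N-m}$, and all its steps have length at most $1/N$. The constants below do not depend on $m$ or $\rho$.

Relabel the players so that $i\ge3$. Divide players $3,\dots,n$ into $k-1$ *leaders* and $n-k-1$ *trailers*. For large $d$, let $x^d$ place players 1 and 2 at $0$, the leaders at $d$, and the trailers at $-d$. We consider only sets $S\subset\{3,\dots,n\}$, and write $V^S$ for the corresponding limit value. We always let $N\to\infty$ first, along the subsequence of Proposition 1, and then $d\to\infty$.

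The proof rests on two lemmas.

**Lemma 5 (Decoupling).** Consider a grid process from $(0,x^d)$ in which players 1 and 2 follow the selection for $S$, and the others use any rates. Let $\Theta$ be the amount of time in $[0,1/8]$ during which $\alpha^1=\alpha^2$. Then $\limsup_N\mathbb E\,\Theta\le Ce^{-cd^2}$, uniformly over such processes.

*Proof.* Let $\Omega_\epsilon=\{x:|x-x^d|_\infty\le\epsilon d\}$. With $\Phi$ the standard normal distribution function, define
$$v(t,x)=\Phi\Bigl(\frac{x_1-x_2}{\sqrt{(a+b)(1-t)}}\Bigr),\qquad v''=\partial_{11}v=\partial_{22}v.$$
The drift of $v$ under rates $\alpha$ is $\frac12(\alpha^1+\alpha^2-a-b)v''$, and $v''$ has the sign of $x_2-x_1$.

The *two-player rule* assigns $b$ to whichever of players 1 and 2 is behind, and $a$ to the other. At a tie, player 1 counts as behind. If player 1 follows this rule, the drift of $v$ is nonnegative.

**Step 1: the values are close to those of the two-player game.** We claim that
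$$|V_1^S-v|+|V_2^S-(1-v)|\le Ce^{-cd^2}\qquad\text{on }[-1,1/2]\times\Omega_{1/3}.\tag{6}$$
For $\epsilon>0$, define $v_\epsilon$ by replacing $x_1-x_2$ with $x_1-x_2-\epsilon$, and $1-t$ with $1+\epsilon^3-t$. It has bounded derivatives for $t\le1$. Let player 1 follow the correspondingly shifted rule at all grid times up to $T_N$. Let the others choose, at each step, a profile that minimizes her one-shot payoff.

By (1), her discrete value is a supermartingale. By Taylor's formula, the expectation of $v_\epsilon$ falls by at most a quantity that vanishes as $N\to\infty$. Moreover,
$$v_\epsilon(T_N,x)\le\mathbf 1_{\{x_1>x_2\}}+\Phi\Bigl(-\epsilon\Big/\sqrt{(a+b)(\epsilon^3+1-T_N)}\Bigr).$$
Except with probability $Ce^{-cd^2}$, no score moves by $d/7$. In that case player 1 wins whenever she beats player 2. Letting $N\to\infty$ and then $\epsilon\to0$ gives $V_1^S\ge v-Ce^{-cd^2}$.

In the same way, $V_2^S\ge1-v-Ce^{-cd^2}$. By (3), each leader's value is at least $1-Ce^{-cd^2}$. Since the values are nonnegative and sum to $k$, (6) follows.

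**Step 2: the selection rarely departs from the rule.** Let $\chi_j(t,x)$ be the probability that the selection has player $j\in\{1,2\}$ depart from the two-player rule.

Start at any $y\in\Omega_{1/4}$, at a grid time in $[-3/8,-5/16]$. Let player 1 follow the rule and the others follow the selection, until the first grid time after $1/4$. Player 1's discrete value is a supermartingale, because $1\notin S$. By (6) and (3), the expected increase of $v$ is therefore at most $Ce^{-cd^2}+o(1)$ as $N\to\infty$.

On the other hand, the expected increase of $v$ over one step is
$$\tfrac12(b-a)\,h\,\chi_2|v''|+O(h^{3/2}).$$
Apply Lemma 4(ii), with $R=1/2$ and origin $(-3/8,y)$, to a constant multiple of $\chi_2|v''|$ restricted to $[0,1/8]\times B_{1/4}(y)$. Cover $\Omega_{1/4}$ by $Cd^n$ such balls, and repeat the argument with the two players exchanged. We obtain
$$\limsup_N\bigl\|(\chi_1+\chi_2)|v''|\,\mathbf 1_{[0,1/8]\times\Omega_{1/4}}\bigr\|\le Ce^{-2c_1d^2}\tag{7}$$
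for some $c_1>0$.

**Step 3: conclusion.** For $0\le t\le1/8$ we have $|v''|\ge c|x_1-x_2|e^{-C(x_1-x_2)^2}$. Hence, for some $c_2>0$, we have $|v''|\ge ce^{-c_1d^2}$ whenever
$$e^{-c_1d^2/2}\le|x_1-x_2|\le c_2d.$$
The part of $\Omega_{1/4}$ where $|x_1-x_2|<e^{-c_1d^2/2}$ has volume at most $Ce^{-cd^2}$.

Let $w$ be $(\chi_1+\chi_2)/2$, restricted to times in $[0,1/8]$ and to points of $\Omega_{1/4}$ with $|x_1-x_2|\le c_2d$. By (7), $\limsup_N\|w\|\le Ce^{-cd^2}$. By (3), the process in the lemma leaves this region before time $1/8$ with probability at most $Ce^{-cd^2}$. Finally, $\alpha^1\ne\alpha^2$ whenever both players follow the rule. The result now follows from Lemma 4(i). ∎

For $l\ge3$, define the *upset probability* $q_l(S)$ and the constant $\beta_l$ by
$$q_l(S)=V_l^S(0,x^d),\quad\beta_l=b+\tfrac a2\qquad\text{if $l$ is a trailer},$$
$$q_l(S)=1-V_l^S(0,x^d),\quad\beta_l=a+\tfrac b2\qquad\text{if $l$ is a leader}.$$
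Let $\Lambda_l(S)=-2d^{-2}\log q_l(S)$.

**Lemma 6 (Upset Rates).** There are $\kappa,C>0$, depending only on $n,a,b$, such that the following bounds hold up to terms that vanish as $d\to\infty$.

| Case | Player $l$ | Bound |
|---|---|---|
| 1 | trailer, $l\in S$ | $\Lambda_l(S)\ge1/\beta_l-C\rho$ |
| 2 | leader, $l\notin S$ | $\Lambda_l(S)\ge1/\beta_l+\kappa-C\rho$ |
| 3 | leader, $l\in S$ | $\Lambda_l(S)\le1/\beta_l+C\rho$ |
| 4 | trailer, $l\notin S$ | $\Lambda_l(S)\le1/\beta_l-\kappa+C\rho$ |

*Proof.* Write $\beta=\beta_l$.

**Step 1: comparison processes.** Suppose $l\notin S$. During the block, let her use the rate $b$ if she is a trailer and $a$ if she is a leader, and let the others follow the selection. By (1), her discrete value is a supermartingale.

Suppose $l\in S$. For either $\bar\alpha\in\{a,b\}$, formula (1) implies
$$u_l(p)\le\max\Bigl\{\max_{\alpha^l}u_l(\alpha^l,\bar\alpha,\dots,\bar\alpha),\ \max_{\alpha^{-l}}u_l(\bar\alpha,\alpha^{-l})\Bigr\},$$
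where her own action is listed first. So there is a process that makes her discrete value a submartingale and in which, at each step of the block, either she uses $\bar\alpha$ or all the others do. Take $\bar\alpha=a$ for a trailer and $\bar\alpha=b$ for a leader.

After the block, continue with the selections and uniformly drawn regimes. Call the resulting law $\mathbb P$. Let $U=g_l(X_{T_N})$ for a trailer and $U=1-g_l(X_{T_N})$ for a leader. The discrete upset probability is at most $\mathbb E\,U$ in Cases 1 and 2, and at least $\mathbb E\,U$ in Cases 3 and 4.

Define
$$A=\alpha^l+\frac{\alpha^1+\alpha^2}{4},\qquad H=\alpha^l+\frac{\alpha^1\alpha^2}{\alpha^1+\alpha^2}.$$
Both always lie in $[a,2b]$. Since $a+b/2<b+a/2$, during the block we have $A\le\beta$ in Cases 1 and 2, and $H\ge\beta$ in Cases 3 and 4. The bound on $A$ also holds with any other pair of $l$'s opponents in place of players 1 and 2.

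When $\alpha^1\ne\alpha^2$, these bounds improve to $A\le\beta-\kappa_0$ in Case 2 and $H\ge\beta+\kappa_0$ in Case 4, where
$$\kappa_0=\min\Bigl\{\frac{b-a}4,\ \frac{ab}{a+b}-\frac a2\Bigr\}>0.$$

**Step 2: decoupling survives a change of measure.** Below we use measures $\tilde{\mathbb P}$ obtained by giving $W$ a drift bounded by $Cd$. The density of such a measure on $\mathcal F_\eta$ has second moment at most $e^{C\eta d^2}$.

Let $B$ be the event that $\alpha^1=\alpha^2$ for more than half of $[0,\eta]$. Lemma 5 applies in Cases 2 and 4. By the Markov and Cauchy–Schwarz inequalities, we can fix $\eta\in(0,1/8]$, depending only on $n,a,b$, such that in these two cases
$$\limsup_N\tilde{\mathbb P}(B)\le Ce^{-cd^2}.\tag{8}$$

Let $\iota=1$ for a trailer and $\iota=-1$ for a leader, and put $D^j=\iota(X^l-X^j)$.

**Step 3: Cases 1 and 2.** If $U>0$, then $D^j_{T_N}\ge0$ for at least two players $j,j'$ outside $l$'s group. Indeed, there are $k+1$ such players for a trailer, and $n-k+1$ for a leader.

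If $\{j,j'\}\ne\{1,2\}$, the martingale $(D^j+D^{j'})/2$ starts at or below $-3d/2$ and has quadratic variation at most $\beta+2b\rho$. By (3), these pairs contribute at most $C\exp\bigl(-\frac98d^2/(\beta+2b\rho)\bigr)$. This is within the claimed bounds when $\kappa\le1/\beta$.

For the pair $\{1,2\}$, let $M=d+(D^1+D^2)/2$. Then $\langle M\rangle_{T_N}=\int A\,dt\le\beta+2b\rho$. Put $\vartheta=d/\beta$, and let $\tilde{\mathbb P}$ have density $\exp(\vartheta M-\vartheta^2\langle M\rangle/2)$. We obtain
$$\mathbb P(M_{T_N}\ge d)\le e^{-\vartheta d}\,\tilde{\mathbb E}\,e^{\vartheta^2\langle M\rangle_{T_N}/2}\le\exp\Bigl(-\frac{d^2}2\Bigl(\frac1\beta-\frac{2b\rho}{\beta^2}\Bigr)\Bigr).$$
This proves Case 1.

In Case 2, the bound on $\langle M\rangle_{T_N}$ improves by $\kappa_0\eta/2$ outside $B$. We may therefore multiply the last expression by $e^{-\vartheta^2\kappa_0\eta/4}+\tilde{\mathbb P}(B)$. By (8), this factor has upper limit at most $Ce^{-cd^2}$, which proves Case 2.

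**Step 4: Cases 3 and 4.** Let $d'=(1+\rho)d$. Define $\tilde{\mathbb P}$ by giving $X^l$ the drift $\iota d'\alpha^l/H$, and each of $X^1,X^2$ the drift $-\iota d'(H-\alpha^l)/H$.

Then $D^1$ and $D^2$ start at $-d$ and have drift $d'$. For any other player $j$ in $l$'s group, $D^j$ starts at zero and has drift at least $ad'/2b$. Let $E$ be the event that all these differences are positive at $T_N$. On $E$ we have $U=1$, and $\tilde{\mathbb P}(E)\to1$ in our order of limits.

By Girsanov's theorem, the relative entropy of $\tilde{\mathbb P}$ with respect to $\mathbb P$ is
$$\mathrm{Ent}=\frac{d'^2}2\,\tilde{\mathbb E}\int_0^{T_N}\frac{\alpha^l+(H-\alpha^l)^2(1/\alpha^1+1/\alpha^2)}{H^2}\,dt=\frac{d'^2}2\,\tilde{\mathbb E}\int_0^{T_N}\frac{dt}H.$$
The last integral is at most $1/\beta+\rho/a$. In Case 4, outside $B$, this bound improves by $\frac\eta2\bigl(\frac1\beta-\frac1{\beta+\kappa_0}\bigr)$. Both cases now follow from (8) and the entropy inequality
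$$\tilde{\mathbb P}(E)\log\frac1{\mathbb P(E)}\le\mathrm{Ent}+\log2.\qquad∎$$

*Proof of Theorem 1.* Choose $\rho$ with $2C\rho<\kappa$. Let $S_0$ be the set of trailers. For $l\ge3$, let $S_l$ be obtained from $S_0$ by changing the membership of $l$. By Lemma 6,
$$q_j(S_l)/q_j(S_j)\to0\quad\text{as }d\to\infty,\qquad l\in\{0,3,\dots,n\},\ l\ne j.$$
Hence the matrix with entries $\bigl(q_j(S_l)-q_j(S_0)\bigr)/q_j(S_j)$, for $j,l\ge3$, tends to the identity. Fix $d$ for which it is invertible.

There are then weights on $S_0,S_3,\dots,S_n$, summing to zero, for which the combined value at $(0,x^d)$ is $-1$ for player $i$ and $1/(n-1)$ for every other player $l\ge3$.

Split each weight equally between the regime and its relabeling by the transposition of players 1 and 2. Since $x^d_1=x^d_2$, this leaves components $3,\dots,n$ unchanged and makes components 1 and 2 equal. All components sum to zero, so these two also equal $1/(n-1)$. Continuity gives the required ball. ∎

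### B.3. Proof of Lemma 1 (Capacity for Fines)

Fix $m\ge1$ and $i$. Take $\mu$ and a ball $B_{2\delta}(x^*)$ as in Theorem 1. For an integer $R\ge1$, put
$$w=\delta^2+R(t_m-t)-|x-x^*|^2,\qquad f_R=e^{Kt}w_+^3,\qquad0\le t\le t_m.$$
Where $w>0$, we use $|x-x^*|^2\ge\delta^2-w$ to obtain
$$\partial_tf_R+\tfrac12\sum_j\alpha^j\partial_{jj}f_R\ge e^{Kt}w\bigl[Kw^2-(3R+3nb+12a)w+12a\delta^2\bigr].$$
This is nonnegative if $K=K(R,\delta)$ is large.

Let $F_i^m=\sum_Rc_Rf_R$, with positive coefficients so small that the $C^{1,2}$ norms of the terms sum to at most $2^{-m}$. Then $F_i^m>0$ for $t<t_m$, and $F_i^m(t_m,\cdot)$ vanishes outside $B_\delta(x^*)$.

After shrinking the coefficients further, the vector
$$\lambda=\text{uniform}+\frac{\theta F_i^m(t_m,x)}{|V_i^{m,\mu}(t_m,x)|}\,\mu$$
is a probability vector for all $x$ and all $\theta\in[0,1]$. Outside the ball, the second term is read as zero. Relative to the uniform weights, $\lambda$ lowers $i$'s value by exactly $\theta F_i^m(t_m,x)$ and does not lower any other value.

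Set $Z_i^m=\sum_{m'>m}F_i^{m'}$. This function is positive on the closed block and satisfies (i). Since $Z_i^m=F_i^{m+1}+Z_i^{m+1}$ at time $t_{m+1}$, (ii) follows. ∎

### B.4. Proof of Lemma 2 (Following)

Take $N$ large, and let $s_0<s_1<\cdots$ be the grid times in $[t,t_{m+1}]$. All players use $b$ until $s_1$. If the block ends by then, the claim follows from uniform continuity.

At $s_\nu$, for $\nu\ge1$, compute
$$U_\nu=\Phi\Bigl(\bigl(2X^1_{s_\nu-h/2}-X^1_{s_{\nu-1}}-X^1_{s_\nu}\bigr)\big/\sqrt{h\alpha^1}\Bigr),$$
where $\alpha^1$ is the rate prescribed to player 1 on the previous step. Use $U_\nu$ to draw the next profile of rates from the selection at $(s_\nu,X_{s_\nu})$.

Under this profile, $U_\nu$ is uniform and independent of $\mathcal G_\nu=\mathcal F_{s_{\nu-1}}\vee\sigma(X_{s_\nu})$. Thus $V^{m,r,N}(s_\nu,X_{s_\nu})$, $\nu\ge1$, is a $(\mathcal G_\nu)$-martingale.

Let $\tau$ be the exit time of the cylinder. Stop at the first $\nu$ with $s_{\nu-1}\ge\tau$, or at the end of the block. This is a $(\mathcal G_\nu)$-stopping time, and the corresponding date is within $2h$ of $\tau$. Optional stopping, locally uniform convergence, and (3) give the claim for large $N$.

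The choice of $N$ can be made to depend only on $m$, $\lceil|x|\rceil$, and $\lceil1/\varepsilon\rceil$, which gives measurability. ∎

### B.5. Proof of Lemma 3 (Enforcing)

We smooth the supersolution, in the spirit of Święch (1996). Let $\mathcal K$ be a compact subset of $[t_m,t_{m+1}]\times\mathbb R^n$ containing the cylinders under consideration.

Shift $V_i^{m,r}$ slightly forward in time and take an inf-convolution in $(t,x)$. The result is uniformly close to $V_i^{m,r}$ on $\mathcal K$. Near $\mathcal K$ it is Lipschitz and semiconcave, and it is still a viscosity supersolution. By Alexandrov's theorem, it satisfies the inequality of Proposition 1(iii) almost everywhere there (see Crandall, Ishii, and Lions, 1992, Appendix).

Its mollifications have bounded time derivatives and Hessians bounded above, and these derivatives converge almost everywhere. The operator $I_i$ is continuous and monotone. By dominated convergence, for any $\eta>0$ there is therefore a smooth, compactly supported $\psi$ with
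$$\sup_{\mathcal K}|\psi-V_i^{m,r}|\le\eta,\qquad\bigl\|\bigl(\partial_t\psi+I_i(D^2\psi)\bigr)_+\bigr\|_{L^{n+1}(\mathcal K)}\le\eta.$$

Let $\varphi=\psi-\theta Z_i^m$, and take a grid of mesh $h$ starting at $t$. At each grid point, set $\Delta=\nabla\varphi$, and let each $j\ne i$ choose a rate in $\{a,b\}$ that minimizes $\alpha^j\partial_{jj}\psi$.

By Lemma 1(i), whatever $i$ does, the drift of $\varphi(u,X_u)$ is at most $\partial_t\psi+I_i(D^2\psi)$ plus an error. This error is bounded by $C$ times the change in $D^2\psi$ since the last grid time. Itô's formula, (K1), and Doob's inequality for $\int(\nabla\varphi-\Delta)\cdot dX$ give
$$\mathbb E\sup_{u\le\tau}\bigl(G(u,X_u)-Y_u\bigr)_+\le2\eta+C\eta+o(1)\qquad\text{as }h\to0.$$
The estimate is uniform in $\theta$, in the starting point, and in $i$'s control.

Choose $\eta$ and then $h$. As in Lemma 2, countably many choices of $(\psi,h)$ suffice. ∎

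### B.6. Proof of Proposition 2 (Well-Defined Play)

**The new state is valid.** We must check that $\theta'\in(0,1)$.

After a normal round without an offender, $\theta'=\hat\theta$. By Lemma 2, the numerator of $\hat\theta$ is within $\varepsilon$ of $\theta Z_i(z)$. By Lemma 1(i), the denominator is at least $Z_i(z)$. Hence
$$0<\hat\theta\le\theta+\varepsilon/Z_i(z)\le\theta+(1-\theta)/100.\tag{9}$$

After a lottery round without an offender, $|\theta'-\theta|\le2\varepsilon/(0.99\,\zeta(z))<\theta(1-\theta)$.

After a round with an offender and cylinder $Q(z,\kappa)$, formula (2) gives $|\theta'-\theta^*|\le2\kappa/(0.99\,\zeta(z))$. This is at most $0.03(1-\theta)$ for a normal round, and at most $0.03$ otherwise. Thus $\theta'\in[0.47,1)$.

In particular, punishment rounds start with $\theta\ge0.47$. Without an offender, they end with $\theta'\in[1/4,(1+\theta)/2]$.

**The strategies are defined on every path.** Every round has positive length. The first round after a restart lasts until the exit from a cylinder, whose size is bounded below on bounded subsets of each block. A continuous path therefore has finitely many restarts before any time $t<1$.

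It follows that each time $t<1$ belongs to exactly one round, if we count a round's first instant and not its last. All the operations above are Borel and nonanticipative.

**Rounds do not accumulate.** Fix a history and a $j$-deviation. Consider the event that the subsequent rounds accumulate before time $1$. On this event, all but finitely many of the rounds before the first accumulation lie in a bounded subset of one block and end before that block does. We show that the event is null.

Consider first a lottery round. Let $\sigma$ be the time that elapses until $X^1$ has moved by $1/K$ or the block ends. Then $\mathbb E\,\sigma\le1/(aK^2)$. The probability that time $\delta^2$ elapses, or that $X$ moves by $\delta$, within that period is at most
$$(1+nb)\,\mathbb E\,\sigma/\delta^2\le1/2.$$
So each lottery round shrinks the support of $\lambda$, or ends the block, with conditional probability at least $1/2$. Almost surely, only finitely many of our rounds are lottery rounds.

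Consider next a punishment round. In rounds that start after the given history, only $j$ can be an offender. From the third round on, every punishment round therefore has debtor $j$, and the other players conform. Put $Z=Z_j(z)$, and evaluate $Y-G$ at the end of the round.

The process $Y$ is a martingale, and $G$ moves by at most $0.02Z$. By Lemma 3,
$$\mathbb E(G-Y)_+\le\varepsilon\le(1-\theta)Z/100,\qquad\mathbb E(Y-G)_+\le0.03Z.$$
If $\theta_u$ reaches $(1+\theta)/2$, then $G-Y\ge0.49(1-\theta)Z$. If it reaches $1/4$, then $Y-G\ge0.2Z$. By Markov's inequality, these two events have total probability less than $1/2$.

Each punishment round thus runs until the exit from $Q(z,\zeta(z)/100)$ with conditional probability at least $1/2$. The sizes of these cylinders are bounded below, so a continuous path can cross only finitely many of them. By the conditional Borel–Cantelli lemma, almost surely only finitely many of our rounds are punishment rounds.

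Eventually, then, all rounds are normal and have no offender. Index them by $\nu$. By (9) and the halving of tolerances,
$$1-\theta_\nu\ge c\,(0.99)^\nu,\qquad\theta_{\nu+1}-\theta_\nu\le C2^{-\nu},$$
with constants that depend on the path. For large $\nu$, the sum of all later increases is less than $(1-\theta_\nu)/2$. Hence $\sup_\nu\theta_\nu<1$, and the sizes of the normal cylinders are bounded below. This contradicts the continuity of the path.

**Existence and uniqueness of the play.** Prescribed rates are constant between successive switching times, and each is determined at the start of its interval. Given $W$, the equations $dX^j=\sqrt{\alpha^j}\,dW^j$ can therefore be solved from one switch to the next, in exactly one way.

If the switches accumulate before time $1$, extend the solution with constant rates. The preceding argument uses the process only up to the first accumulation, so this event is null. The play thus exists and is a fixed Borel function of $W$. ∎

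### B.7. Proof of Proposition 3 (Promise Keeping)

When all players conform, there are no offenders, and the debtor remains $i$. Her promise is a bounded martingale along the rounds. In normal rounds this holds by the choice of $\hat\theta$. In punishment and lottery rounds it holds because $Y$ and $\lambda_u$ are martingales. The passage to a new block does not change the promise.

By Proposition 1(ii), (5), and the bound $Z_i^m\le2^{-m}$, the promise converges to $g_i(X_1)$. Thus $J_i(\xi)=y(\xi)$.

For $j\ne i$, follow $V_j^\lambda(z)$ along the rounds. In a normal or lottery round, its expectation falls by at most the current tolerance. The tolerances sum to at most $2\varepsilon\le\zeta(z)/200$. Only the first round can be a punishment round, and in it the value falls by at most $\zeta(z)/100$. By Lemma 1(ii), the value does not fall in the passage to a new block. Since it converges to $g_j(X_1)$, the bound follows. ∎

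### B.8. Proof of Proposition 4 (Incentives)

Let $\xi$ be the state at the start of the round in progress, with starting point $z$. Let $t_0$ be the current time. All players other than $j$ conform after $t_0$. Whether they have deviated in this round, and when they last did so, is therefore determined by the history. Their last deviation times are at most $t_0$.

**The debtor is indifferent.** Suppose that $j$ is the debtor, the round is a punishment or lottery round, and no other player has deviated in it. The round then has no offender, whatever $j$ does. By Proposition 3, $J_j(\xi')=y'$. Since $Y$ and $\lambda_u$ are martingales under every admissible process, $\mathbb E\,y'$ does not depend on her behavior.

**All other cases.** We first show that, for every outcome of the round,
$$J_j(\xi')\ge O_j,\qquad\text{with equality if $j$ is the offender.}\tag{10}$$
The equality follows from Proposition 3.

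If $j$ is not the debtor in $\xi'$, then Proposition 3, Lemma 1(ii), and the choice of cylinders give
$$J_j(\xi')\ge V_j^{\lambda'}(z')-\zeta(z')/50\ge V_j^{\lambda'}(z)-\zeta(z)/25>O_j.$$
Here all functions refer to the block of the current round. At the end of a block we have used $Z^{m+1}_l\le Z^m_l$ for every $l$.

The remaining possibility is that $j$ is the debtor of a normal round without an offender. Then (9) gives
$$J_j(\xi')=V_j^r(z')-\hat\theta Z_j(z')\ge V_j^r(z)-\theta Z_j(z)-\varepsilon-\tfrac{2}{100}(1-\theta)\zeta(z).$$
The last two terms together subtract at most $0.03(1-\theta)Z_j(z)$. Since $\theta^*-\theta=(1-\theta)/2$, this proves (10).

Now let $X$ be a $j$-deviation, and let $\tilde X$ be the play driven by the same Brownian motion. Let $\sigma$ be the infimum of the times by which $j$'s rate has differed from her prescription on a subset of $(t_0,1)$ of positive measure. The two processes agree up to $\sigma$. If the round ends by $\sigma$, they lead to the same next state.

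Otherwise, under $X$, player $j$'s last deviation time exceeds $t_0$. She is then the offender and receives $O_j$. Under $\tilde X$, she receives at least the corresponding quantity $\tilde O_j$, by (10).

In normal and punishment rounds, $O_j=\tilde O_j$, because both are fixed at the start of the round. In a lottery round, both are the same affine function of the final weights. Under either process, these weights have conditional mean $\lambda_\sigma$ given $\mathcal F_\sigma$. In all cases, taking expectations shows that the deviation does not increase $\mathbb E\,J_j(\xi')$. ∎
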